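\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title[The Dedekind zeta function in large degree]{The mean square of the Dedekind zeta function for fields of arbitrarily large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the mean square case of Heap's conjecture on non-primitive $L$-functions for the Dedekind zeta functions of almost all fields in families of arbitrarily large degree. The fields are towers of quadratic extensions whose discriminants grow with the height. They include a positive proportion of all quartic fields. For the same fields we evaluate the second moment of each factor in the hybrid product and verify the splitting conjecture for this moment. All results are unconditional.
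\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $K$ be a number field of discriminant $d_K$, write $\zeta_K(s)=\sum f_K(n)n^{-s}$, and consider
\[I_K(T)=\frac1T\int_T^{2T}\left|\zeta_K\left(\tfrac12+it\right)\right|^2dt.\]
Its asymptotic behaviour was found by Hardy and Littlewood for $K=\Q$ and by Motohashi \cite{mot} for quadratic fields; see also \cite{top}. Heap \cite{heap} gave a conjecture for all moments of non-primitive $L$-functions. When $\zeta_K$ is a product of $m$ distinct primitive $L$-functions, of degrees $d_j$ and conductors $q_j$, it predicts
\begin{equation}\label{conj}
I_K(T)\sim a_K\prod_j\log(q_jT^{d_j}),
\end{equation}
where
\[a_K=\prod_pa_{K,p},\qquad a_{K,p}=\Big(1-\frac1p\Big)^m\sum_{a\ge0}\frac{f_K(p^a)^2}{p^a}.\]

On the generalised Riemann hypothesis the order of magnitude is known, by work of Durkan, Karak and Mahatab \cite{dkm1,dkm2} sharpening that of Milinovich and Turnage-Butterbaugh \cite{mtb}. Hagen \cite{hagen} has unconditional bounds for certain lower moments. Proofs of the hypothesis have recently been announced (see \cite{liu} and its references), but it is not known to give the constant, and we do not use it. Asymptotic formulae in degree three are available after averaging over twists by Dirichlet characters \cite{cklt}. To our knowledge, (\ref{conj}) has not been established for fields of degree greater than two in any range of $d_K$ and $T$.

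We shall establish it for almost all fields of the following kind. Fix $r\ge1$ and a field $K_0$ of degree $n_0\le2$. Let $D_0=T$, and let $D_1,\dots,D_r$ satisfy
\begin{equation}\label{range}
D_j\ge D_{j-1}^{\lambda}\quad(1\le j\le r),\qquad \log D_r\le(\log T)^2 .
\end{equation}
Given $K_{j-1}$, choose $K_j$ uniformly at random among its quadratic extensions whose relative discriminant has norm $N_j\in(D_j,2D_j]$. Then $K=K_r$ has degree $2^rn_0$, and
\[\zeta_K(s)=\zeta_{K_0}(s)\prod_{j=1}^rL(s,\psi_j),\]
where $\psi_j$ is the character of $K_j/K_{j-1}$. Over $\Q$, the function $L(s,\psi_j)$ has degree $d_j=2^{j-1}n_0$ and conductor $q_j=|d_{K_{j-1}}|N_j$. We shall see that, for large $\lambda$ and outside a set of probability $O(1/T)$, this gives $m=n_0+r$ distinct irreducible Artin $L$-functions. The prediction (\ref{conj}) is then
\[H_K(T)=a_K(\log T)^{n_0}\prod_{j=1}^r\log(q_jT^{d_j}).\]

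\begin{thm}\label{main}
For every $\epsilon>0$ there is a $\lambda_0=\lambda_0(r,\epsilon)$ with the following property. If (\ref{range}) holds with $\lambda\ge\lambda_0$ and $T$ is sufficiently large, then $|I_K(T)/H_K(T)-1|<\epsilon$ with probability at least $1-\epsilon$. In particular, if $\lambda\to\infty$ with $T$, however slowly, then
\[I_K(T)\sim H_K(T)\quad\text{for almost all }K.\]
\end{thm}

Here and below, an asymptotic holds for almost all $K$ if the ratio of its two sides tends to $1$ in probability. The first new degree is four. When quartic fields are ordered by discriminant, a positive proportion have a Galois closure with dihedral group of order eight \cite{bhargava}.

\begin{cor}\label{quartic}
Let $Q,T\to\infty$ with $\sqrt{\log Q}\le\log T=o(\log Q)$. Then
\[I_K(T)\sim a_K(\log T)^2\log Q\]
for almost all dihedral quartic fields with $|d_K|\le Q$.
\end{cor}

When $\lambda\to\infty$ the powers $T^{d_j}$ in $H_K(T)$ do not affect the leading order. Our next result confirms them on average, since it allows every $D_j$ to be a fixed power of $T$.

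\begin{thm}\label{average}
There is a $\lambda_1=\lambda_1(r)$ such that, if (\ref{range}) holds with $\lambda=\lambda_1$, then after removing a set of probability $O(1/T)$ the mean value of $I_K(T)/H_K(T)$ tends to $1$.
\end{thm}

Heap was led to his conjecture by the hybrid product method of Gonek, Hughes and Keating \cite{ghk}. Put
\[P_K(s,X)=\exp\bigg(\sum_{\mathfrak N(\mathfrak p)^a\le X}\frac1{a\,\mathfrak N(\mathfrak p)^{as}}\bigg),\qquad Z_K(s,X)=\frac{\zeta_K(s)}{P_K(s,X)}.\]
Thus $Z_K$ is the factor which \cite[Theorem 1]{heap} approximates by a product over zeros. Heap evaluated its second moment and verified the splitting conjecture for quadratic fields. We obtain the same conclusions in every degree $2^rn_0$.

\begin{thm}\label{hybrid}
Suppose that (\ref{range}) holds and that $\lambda,X,T\to\infty$ with $X\ll(\log T)^{2-\epsilon}$. Then for almost all $K$,
\[\frac1T\int_T^{2T}\left|Z_K\left(\tfrac12+it,X\right)\right|^2dt\sim\frac{(\log T)^{n_0}\prod_j\log(q_jT^{d_j})}{(e^\gamma\log X)^m}\]
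and
\[I_K(T)\sim\frac1T\int_T^{2T}\left|P_K\left(\tfrac12+it,X\right)\right|^2dt\cdot\frac1T\int_T^{2T}\left|Z_K\left(\tfrac12+it,X\right)\right|^2dt .\]
\end{thm}

These results fall short of the conjecture as originally posed, in which $K$ is fixed and $T\to\infty$. The growth of the discriminant is essential to our argument, and the case of a fixed field of degree at least three remains open.

The proof averages over $\psi_r,\psi_{r-1},\dots,\psi_1$ in turn, and only then integrates over $t$. Passing from the mean to individual fields calls for a variance, and hence for a fourth moment of quadratic Hecke $L$-functions which is uniform in the base field. The required estimates are proved in section \ref{mean sec}. Section \ref{zero sec} deals with zeros near the line $\Re s=1$, section \ref{step sec} treats one step of the tower, and section \ref{proof sec} completes the proofs.

Several of the ideas are borrowed. Poisson summation over abelian extensions was used by Frei, Loughran and Newton \cite{fln}. Alternating reciprocity with the functional equation is the method of multiple Dirichlet series \cite{dgh}, and Young \cite{young} gave a recursive form of it. The self-improving fourth moment bound, in which the family is enlarged by square factors, follows Heath-Brown \cite{hb} and Li \cite{li}; see \cite{gl} for the quadratic large sieve over a fixed number field. Truncating just short of the critical length is an idea of Soundararajan and Young \cite{sy}.

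\section{Mean values over quadratic characters}\label{mean sec}

In this section $F$ is any number field of degree $n$. We write $\LL=\log T$ and $\Delta=|d_F|T$. The parameters $D,Y,Y_j$ lie between $1$ and $\exp(O(\LL^2))$. Implied constants, including those in exponents, may depend on $n$, on a small $\epsilon>0$, on fixed test functions and on other implied constants, but not on $F$.

\subsection{Poisson summation}
Let $V=F^\times/F^{\times2}$. For $\alpha\in V$ let $\psi_\alpha$ be the character of $F(\sqrt\alpha)/F$, let $N(\alpha)$ be the norm of its conductor, and let $L(s,\alpha)=L(s,\psi_\alpha)$. With $Q=|d_F|N(\alpha)$, the function $Q^{s/2}\gamma(s)L(s,\alpha)$ is invariant under $s\mapsto1-s$. The gamma factor $\gamma$ depends only on the signs of $\alpha$ at the real places.

We use the following standard facts. At most $O(\Delta^{O(1)}N^\epsilon)$ classes have $N(\alpha)=N$. The residue of $\zeta_F$ is $\gg\Delta^{-1}$ and $\ll\Delta$. There are $\gg\Delta^{-O(1)}x$ ideals of norm at most $x$ when $x\ge1$. Finally, for $\Re s\ge1/2$ and $|s-1|\ge1$ we have the convexity bound
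\begin{equation}\label{convex}
L(s,\alpha)\ll(\Delta+|s|)^{O(1)}N(\alpha)^{1/4+\epsilon}.
\end{equation}

For a place $v$ let $V_v=F_v^\times/F_v^{\times2}$, and for a finite set of places $S$ let $V_S=\prod_{v\in S}V_v$. The Hilbert symbol defines a Fourier transform
\[\hat f(\beta)=|V_S|^{-1/2}\sum_{\alpha\in V_S}f(\alpha)\prod_{v\in S}(\alpha,\beta)_v,\]
which is an involution. Suppose $v\nmid2\infty$. On $V_v$, let $\uu$ be the indicator of the two unramified classes, let $\rr=1-\uu$, and let $\psi$ be the function $\alpha\mapsto\psi_\alpha(v)$, which vanishes on the ramified classes. The unramified classes form their own annihilator, so
\begin{equation}\label{swap}
\hat\uu=\uu,\qquad\hat\rr=\psi,\qquad\hat\psi=\rr .
\end{equation}

\begin{lem}\label{poisson}
Let $S$ contain the places above $2\infty$. Let $f=f_S\prod_{v\notin S}f_v$ with $\sum_v\|f_v-\uu\|_\infty<\infty$, and let $\hat f=\hat f_S\prod_{v\notin S}\hat f_v$. Then $\sum_{\alpha\in V}f(\alpha)=\sum_{\beta\in V}\hat f(\beta)$.
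\end{lem}

\begin{proof}
First suppose $f_v=\uu$ for almost all $v$. Enlarge $S$ so that this holds for all $v\notin S$ and the $S$-class group is trivial. Both sums then run over the $S$-units modulo squares, a group of order $2^{|S|}$. This group injects into $V_S$, because $F$ has no unramified quadratic extension which splits at all of $S$. It is isotropic by Hilbert reciprocity, and $|V_S|=\prod_{v\in S}4/|2|_v=4^{|S|}$. Hence it is its own annihilator, and the claim is Poisson summation on $V_S$.

The general case follows by dominated convergence, since for fixed $F$ boundedly many classes ramify at exactly a given set of places outside $S$.
\end{proof}

Let $N_v$ and $L_v$ denote the local factors of $N$ and $L$. We write $\E^*$ for the expectation in which the $\alpha_v\in V_v$ are independent, with probabilities proportional to $N_v(\alpha_v)^{-1}$. The expectation of an Euler product means the product of the local expectations. Note that $\E^*\psi=0$. Put
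\[\rho_F=\operatorname*{Res}_{w=1}\prod_v\bigg(|V_v|^{-1/2}\sum_{\alpha\in V_v}N_v(\alpha)^{-w}\bigg).\]
The factor at an odd place of norm $q$ is $1+q^{-w}$, so $\Delta^{-1}\ll\rho_F\ll\Delta$.

\subsection{A general mean value}
A \emph{kernel of length} $Y$ is a function $k(u)=Y^uh(u)/u$, where $h$ is holomorphic and $\ll e^{-(\Im u)^2/2}$ for $-1/4\le\Re u\le20$. Let $0\le b\le l\le4$, let $k_1,\dots,k_b$ be kernels of lengths $Y_1,\dots,Y_b$, and put $\YY=Y_1\cdots Y_b$. We shall average
\begin{equation}\label{J}
J(\alpha)=\frac1{(2\pi i)^b}\int_{(1)}\!\!\cdots\!\int_{(1)}\Big(\frac{N(\alpha)}D\Big)^{\nu}\prod_{\mu=1}^lL(s_\mu,\alpha)\prod_{j=1}^bk_j(u_j)\,du_j .
\end{equation}
Here each $s_\mu$ equals $\frac12+i\tau_\mu+u_j$ for some $j$, and $\nu=i\tau_0+\sum c_ju_j$ with $0\le c_j\le1$. We assume
\begin{equation}\label{heights}
|\tau_\mu|\asymp T,\qquad|\tau_\mu-\tau_0|\asymp T\qquad(1\le\mu\le l).
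\end{equation}
If $l=0$ we take $\tau_0=0$, so that $J=1$.

Let $W$ be a fixed function whose Mellin transform $\widetilde W(w)$ is holomorphic for $\Re w>0$ and is $\ll\exp(-c|\Im w|^{1/2})$ in closed vertical strips there. Set
\[W_0(\alpha)=W\Big(\frac{N(\alpha)}D\Big),\qquad W_1(\alpha)=\sum_{\mathfrak a}W\Big(\frac{N(\alpha)\mathfrak N(\mathfrak a)^2}D\Big).\]
We use $W_1$ only when $\nu=0$. Let $S$ be the set of places above $2M\infty$, where $M$ is a positive integer. For a function $\phi$ on $V_S$, put
\[J^*(\phi)=\frac1{(2\pi i)^b}\int_{(1)}\!\!\cdots\!\int_{(1)}\widetilde W(1+\nu)\,\E^*\Big[\phi\prod_\mu L(s_\mu,\cdot)\Big]\prod_jk_j(u_j)\,du_j .\]
On the lines $\Re u_j=\LL^{-2}$ we have $\E^*|\prod_\mu L_v(s_\mu,\cdot)|=1+O(q^{-1-2\LL^{-2}})$ at a place of norm $q$. Therefore
\begin{equation}\label{trivial}
J^*(\phi)\ll\|\phi\|_\infty\LL^{O(1)}.
\end{equation}

Call $\theta\in(1,3]$ \emph{admissible} if
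\[\sum_{N(\alpha)\le Y}|L(\sigma+i\tau,\alpha)|^4\ll\Delta^{O(1)}Y^\theta\]
whenever $1/2\le\sigma\le1$, $|\tau|\asymp T$ and $\log Y\ll\LL^2$. By (\ref{convex}), $\theta=3$ is admissible.

\begin{lem}\label{dual}
Let $\theta$ be admissible and $|\phi|\le1$. Put $\omega_0=1/2+\epsilon$ and $\omega_1=1/4$. Then for $\iota=0,1$,
\[\sum_\alpha\phi(\alpha)W_\iota(\alpha)J(\alpha)=\rho_F\zeta_F(2)^\iota DJ^*(\phi)+O\Big((M\Delta)^{O(1)}D^{\omega_\iota}\YY^{(\theta-\omega_\iota)/2+2\epsilon}\Big).\]
\end{lem}

\begin{proof}
Move to $\Re u_j=20$. By Mellin inversion, the sum is the integral against the kernels of
\[\frac1{2\pi i}\int_{(2)}\widetilde W(w+\nu)D^w\zeta_F(2w)^\iota\sum_\alpha f(\alpha)\,dw,\qquad f=\phi N^{-w}\prod_\mu L(s_\mu,\cdot).\]
At a place $v\notin S$ of norm $q$ we have $f_v=a^+\uu+a^-\psi+q^{-w}\rr$, where $a^+\pm a^-=\prod_\mu(1\mp q^{-s_\mu})^{-1}$. Lemma \ref{poisson} and (\ref{swap}) give
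\[\zeta_F(2w)^\iota\sum_\alpha f(\alpha)=\sum_\beta L(w,\beta)g(\beta),\]
where $g=g_S\prod g_v$ and
\[g_v=(1-q^{-2w})^{-\iota}\Big((a^+-q^{-2w})\uu+(1-a^+)q^{-w}\psi+a^-\rr\Big).\]
For $\Re w\ge\omega_\iota$, the product $g(\beta)$ is holomorphic and $\ll M^{O(1)}N(\beta)^{-20}$. We move to $\Re w=\omega_\iota$. The only pole is at $w=1$, in the term $\beta=1$, and it gives the main term.

On the new line we use the functional equation in the form
\[L(w,\beta)=\sum_{w_0\in\{w,1-w\}}\frac1{2\pi i}\int Q^{\xi}\,\frac{\gamma(w')}{\gamma(w)}L(w',\beta)\,U(z)\frac{dz}z .\]
Here $w'=w_0+z$, $\xi=(w'-w)/2$, the contour is $\Re w'=10$, and
\[U(z)=e^{z^2}\Big(1-\frac{z^2}{w^2}\Big)\Big(1-\frac{z^2}{(1-w)^2}\Big).\]
The zeros of $U$ make the formula valid for $\beta=1$ too. We must now sum $f'(\beta)=g(\beta)Q^\xi L(w',\beta)\gamma(w')/\gamma(w)$ over $\beta$. By Lemma \ref{poisson} this sum equals $\sum_\alpha\widehat{f'}(\alpha)$.

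For $v\notin S$ write $f'_v=b^+\uu+b^-\psi+b^0\rr$. Consider the region
\begin{equation}\label{region}
1\le\Re w'\le10,\qquad\Re(s_\mu-\xi)\ge\tfrac12+\epsilon\quad\text{for all }\mu .
\end{equation}
If $\sigma=\min\Re s_\mu$, then $a^+=1+O(q^{-2\sigma})$ and $a^-=\sum q^{-s_\mu}+O(q^{-3\sigma})$. In (\ref{region}) we also have $2\sigma+\Re w\ge1+\Re w'$. It follows that
\[b^+=1+O(q^{-1-\epsilon}),\qquad b^-\ll q^{-\Re w'},\qquad b^0=\sum_\mu q^{-(s_\mu-\xi)}+O(q^{-1-\epsilon}).\]
The Fourier transform exchanges $b^-$ and $b^0$. Hence
\[U(z)\widehat{f'}(\alpha)=R(\alpha)\prod_\mu L(s_\mu-\xi,\alpha),\]
where $R$ is holomorphic in (\ref{region}) and, by Stirling's formula,
\[R(\alpha)\ll\big(M\Delta(1+|w|)\big)^{O(1)}e^{-(\Im z)^2/2}N(\alpha)^{\epsilon-\Re w'}.\]

Truncate the integrals so that $|\Im u_j|$, $|\Im z|$ and $|\Im w+\tau_0|$ are at most $T^{1/2}$. The error is $\ll\exp(-cT^{1/4})(M\Delta D\YY)^{O(1)}$, which is acceptable. Now $\Im(s_\mu-\xi)$ is within $O(T^{1/2})$ of $\tau_\mu$ or of $\tau_\mu-\tau_0$. By (\ref{heights}), the pole of $\zeta_F(s_\mu-\xi)$ is not met when contours are moved within (\ref{region}). The horizontal segments are negligible by (\ref{convex}) and the Gaussian decay.

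For $N(\alpha)\le\YY$ move to $\Re w'=\theta+2\epsilon$, and otherwise remain at $\Re w'=10$. In both cases then move the $u_j$ so that $\Re(s_\mu-\xi)=1/2+\epsilon$, that is, to
\[\Re u_j=\epsilon+\tfrac12(\Re w'-\omega_\iota).\]
The terms with $N(\alpha)\le\YY$ give the stated error, by admissibility and the inequality $\prod_\mu|x_\mu|\le1+\sum_\mu|x_\mu|^4$. By (\ref{convex}), the others contribute
\[\ll(M\Delta)^{O(1)}D^{\omega_\iota}\YY^5\sum_{N>\YY}N^{-8},\]
which is smaller.
\end{proof}

\subsection{The fourth moment}
\begin{prop}\label{fourth}
Every $\theta\in(1,3]$ is admissible.
\end{prop}

\begin{proof}
Let $\theta$ be admissible, and put
\[S_Z(\alpha)=\frac1{2\pi i}\int_{(1)}L(\tfrac12+i\tau+u,\alpha)Z^ue^{u^2}du.\]
For $\alpha\ne1$ and $N(\alpha)\le Y$ we have
\[L(\sigma+i\tau,\alpha)\ll\Delta^{O(1)}Y^\epsilon\bigg(1+\int_1^{Y^{1/2+\epsilon}}|S_Z(\alpha)|\frac{dZ}Z\bigg).\]
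To see this, take the approximate functional equation with test function $e^{2z^2}$, and substitute $L(\frac12+i\tau+u,\alpha)=e^{-u^2}\int_0^\infty S_Z(\alpha)Z^{-u-1}dZ$ and its conjugate. The resulting weight is $\ll_c\Delta^{O(1)}(\sqrt Y/Z)^c$ for every $c>0$, and trivially $S_Z\ll\min(Z,Z^{10})$.

Apply Lemma \ref{dual} with $\iota=1$, $\phi=1$, $W(x)=e^{-x}$, $J=|S_Z|^4$ and $D=Y^\theta$. Here $\YY\le Y^{2+4\epsilon}$, and $W_1(\alpha)\gg\Delta^{-O(1)}(D/Y)^{1/2}$ when $N(\alpha)\le Y$. By positivity and (\ref{trivial}),
\begin{align*}
\sum_{N(\alpha)\le Y}|S_Z(\alpha)|^4&\ll\Delta^{O(1)}(Y/D)^{1/2}\big(D+D^{1/4}Y^{\theta-1/4+O(\epsilon)}\big)\\
&\ll\Delta^{O(1)}Y^{(3\theta+1)/4+O(\epsilon)}.
\end{align*}
The term $\alpha=1$ is covered by (\ref{convex}). Thus $1+\frac45(\theta-1)$ is admissible, and we iterate from $\theta=3$.
\end{proof}

\section{Zeros and the arithmetic factor}\label{zero sec}

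From now on fix $0<\eta<1/10$, and let $\lambda$ be sufficiently large in terms of $\eta$ and $r$. When considering the $j$th step of the tower we put $F=K_{j-1}$ and $D=D_j$. Since $|d_{K_j}|=d_{K_{j-1}}^2N_j$, induction gives $|d_{K_j}|\le D_j^2$. Hence $\Delta\le D^{3/\lambda}$, and Lemma \ref{dual} with Proposition \ref{fourth} yields
\begin{equation}\label{mean}
\frac1{\rho_FD}\sum_\alpha\phi(\alpha)W_0(\alpha)J(\alpha)=J^*(\phi)+O\big(\|\phi\|_\infty/T\big)
\end{equation}
whenever $M\le T$ and $\YY\le D^{2-4\eta}$.

There are permissible, compactly supported functions $0\le W^-\le1_{(1,2]}\le W^+$ with $\int(W^+-W^-)$ as small as we please. They are obtained by convolving, in the variable $\log x$, with dilates of the usual bump function. Taking $J=1$, we see that there are $\sim\rho_FD$ choices for $K_j$.

The Galois closure $\widetilde K_j$ of $K_j/\Q$ has a $2$-group as its Galois group. Its irreducible Artin $L$-functions are therefore cuspidal automorphic \cite[Chapter 3, \S7]{ac}, and their conductors are $D^{O(1)}$. Thorner and Zaman \cite{tz} proved that the cuspidal $L$-functions of $\mathrm{GL}(n)$ over $\Q$ with analytic conductor at most $Q$ have altogether $\ll_n(QH)^{c(n)\delta}$ zeros in $\Re s\ge1-\delta$, $|\Im s|\le H$. Let
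\[\mathcal R=\{s:\Re s\ge1-\delta,\ |\Im s|\le T^2\}.\]
Choose $\delta=\delta(\eta,r)$ so small that at most $D^{\eta/4}$ of the possible irreducible $L$-functions at the $j$th step vanish in $\mathcal R$, and that $\zeta_{K_0}$ has $O(T^{1/50})$ zeros there.

Call $\psi_j$ \emph{good} if $L(s,\psi_j)$ has no zero in $\mathcal R$. Call it \emph{generic} if $\mathrm{Gal}(\widetilde K_j/\widetilde K_{j-1})$ is the full group $C_2^{d_j}$ and no irreducible $L$-function of $\widetilde K_j$, other than those of $\widetilde K_{j-1}$, vanishes in $\mathcal R$. A tower is good, or generic, if all its characters are.

If $\psi_j$ is generic, its induced representation restricts to $C_2^{d_j}$ as a sum of $d_j$ distinct non-trivial characters, which are permuted transitively. It is therefore irreducible and different from all earlier factors. In particular $\psi_j$ is good.

\begin{lem}\label{bad}
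Given $K_{j-1}$, all but $O(D^{\eta/4})$ choices of $\psi_j$ are good, and $\psi_j$ is generic with probability $1-O(D^{-1/4})$.
\end{lem}

\begin{proof}
If $\psi_j$ is not good then, by Frobenius reciprocity, it occurs in the restriction to $F$ of one of the $D^{\eta/4}$ exceptional representations. This proves the first claim.

Suppose that $p\nmid2d_F$ and $p\,\|\,N_j$. Inertia at $p$ then acts on the embeddings of $K_j$ as a transposition of two which agree on $F$. The conjugates of this transposition generate $C_2^{d_j}$. So the Galois group is full, and every representation which does not factor through $\widetilde K_{j-1}$ is ramified at $p$.

Consequently, if $\psi_j$ is not generic, $N_j$ is a squarefull number times a divisor of $2d_Fq$, where $q$ is $1$ or an exceptional conductor. This leaves $\ll\Delta^{O(1)}D^{1/2+\eta/4+\epsilon}$ characters, out of $\gg D/\Delta$.
\end{proof}

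Put $y=\LL^{300/\delta}$. Suppose that one of the Artin $L$-functions above, with coefficients $a(n)$, has no zero or pole in $\Re s\ge1-\delta$, $|\Im s-\tau|\le T^{1/100}$, where $|\tau|\le5T$. By the Borel--Carath\'eodory theorem its logarithm is $O(\LL^2)$ for $\Re s\ge1-\delta/2$, $|\Im s-\tau|\le y$. Perron's formula then gives
\begin{equation}\label{primes}
\sum_{p>y}\frac{a(p)}{p^{\sigma+i\tau}}\ll\LL^{-100}\qquad(\sigma\ge1).
\end{equation}

\begin{lem}\label{arith}
Uniformly over generic towers, $a_K\sim\prod_{p\le y}a_{K,p}$. If $X\to\infty$ with $X\le y$, then $\prod_{X<p\le y}a_{K,p}\to1$ in probability.
\end{lem}

\begin{proof}
We have $\log a_{K,p}=(f_K(p)^2-m)/p+O(p^{-2})$. At unramified primes, $f_K(p)$ is the value of the permutation character at Frobenius. For a generic tower, the square of this character contains the trivial character exactly $m$ times. Each other constituent satisfies (\ref{primes}) at $s=1$, except possibly the fixed quadratic character $\chi$ of $K_0$, for which $\sum\chi(p)/p$ converges. The ramified primes above $y$ contribute $O(\LL^2/y)$. This proves the first claim.

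The distribution of $(\alpha_v)_{v\mid p}$ under $\E^*$ depends only on $F\otimes\Q_p$, and these classes determine $F(\sqrt\alpha)\otimes\Q_p$. By iteration we obtain a random tower of $\Q_p$-algebras, independently for each $p$. We keep the notation $\E^*$ for this model. One step leaves the mean of $f_F(p)$ unchanged and increases the mean of $f_F(p)^2$ by $f_F(p)+O(1/p)$. Thus
\[\E^*f_K(p)^2=f_{K_0}(p)^2+rf_{K_0}(p)+O(1/p)=m+m\chi(p)+O(1/p),\]
where $\chi=0$ if $K_0=\Q$. By independence, $\Sigma=\sum_{X<p\le y}\log a_{K,p}$ satisfies $\E^*\Sigma^2=o(1)$.

Now $\Sigma^2$ is non-negative, and is a sum of at most $y^2$ bounded functions, each involving at most two primes. Conditional expectation under $\E^*$ preserves these properties. Applying (\ref{mean}) with $W^+$ and $J=1$ at each step, we find that the mean of $\Sigma^2$ over towers is $\ll\E^*\Sigma^2+y^2/T=o(1)$.
\end{proof}

\section{A single quadratic extension}\label{step sec}

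\subsection{The setup}
We continue with $F=K_{j-1}$, $n=d_j$ and $D=D_j$. Put
\[\ell=\log(|d_F|DT^n),\qquad Y=D^{1/2-\eta},\]
so that $\eta\log D\le\ell/2-\log Y\le2\eta\log D$. For $t\in[T,2T]$ write $s=\frac12+it$ and $L(t)=L(s,\alpha)$. The functional equation gives
\begin{equation}\label{square}
|L(t)|^2=\frac2{2\pi i}\int_{(1)}L(s+u,\alpha)L(\bar s+u,\alpha)\,Q^u\frac{\gamma(s+u)\gamma(\bar s+u)}{|\gamma(s)|^2}e^{u^2}\frac{du}u .
\end{equation}
It also gives $L=A_1+\varkappa\overline{A_1}$, where $\varkappa=Q^{-it}\gamma(\bar s)/\gamma(s)$ and
\[A_1(t)=\frac1{2\pi i}\int_{(1)}L(s+u,\alpha)\,Q^{u/2}\frac{\gamma(s+u)}{\gamma(s)}e^{u^2}\frac{du}u .\]
We compare $A_1$ with a slightly shorter sum. Let
\[A(t)=\frac1{2\pi i}\int_{(1)}L(s+u,\alpha)Y^ue^{u^2}\frac{du}u,\qquad B=A_1-A,\qquad C=\overline\varkappa A^2 .\]
Since $|A+\varkappa\overline A|^2=2|A|^2+C+\overline C$ and $|L-A-\varkappa\overline A|\le2|B|$, we have
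\begin{equation}\label{decomp}
|L|^2=2|A|^2+C+\overline C+O\big(\eta^{1/2}|A|^2+\eta^{-1/2}|B|^2\big),
\end{equation}
with an absolute implied constant.

Let $2\le X\ll\LL^{2-\epsilon}$. Put $\varepsilon_p=p^{-1/2}$ for $p\le X$ and $\varepsilon_p=p^{-1}$ for $X<p\le y$. Fix $0<\sigma_0<1/100$ so small that
\begin{equation}\label{rankin}
\sum_{p\le y}\varepsilon_pp^{4\sigma_0}=o(\LL).
\end{equation}
A \emph{weight} is a product $\Phi=\prod_{p\le y}\Phi_p$, where $\Phi_p$ is a positive function of $(\alpha_v)_{v\mid p}$ with $\log\Phi_p\ll\varepsilon_p$. In particular $\Phi^{\pm1}\le T^{o(1)}$. Define
\[\mathcal E(t)=\prod_{p\le y}\mathcal E_p(t),\qquad\mathcal E_p(t)=\Big(1-\frac1p\Big)\prod_{v\mid p}|L_v(\tfrac12+it,\alpha)|^2 .\]

Let $\mathcal B$ be the set of real numbers within $2T^{1/100}$ of $0$ or of the ordinate of a zero of $\zeta_{K_0}$ in $\mathcal R$. It has measure $O(T^{1/20})$. Call $t$ \emph{regular} if $2t\notin\mathcal B$. Call a pair $(t_1,t_2)$ regular if both entries are regular and $t_1\pm t_2\notin\mathcal B$.

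Finally, let $\E$ denote the average over $D<N(\alpha)\le2D$ in which the terms from characters that are not good are replaced by zero.

\begin{prop}\label{step}
Suppose that $\psi_1,\dots,\psi_{j-1}$ are good, that $\Phi$ is a weight, and that $t$ and $(t_1,t_2)$ are regular. Then, uniformly in all these data,
\begin{align}
\E\,\Phi|L(t)|^2&\sim\ell\;\E^*\Phi\mathcal E(t),\label{s1}\\
\E\,\Phi|A(t)|^2&\sim\log Y\;\E^*\Phi\mathcal E(t),\label{s2}\\
\E\,\Phi|B(t)|^2&\sim(\ell/2-\log Y)\,\E^*\Phi\mathcal E(t),\label{s3}\\
\E\,\Phi|A(t_1)A(t_2)|^2&\sim(\log Y)^2\,\E^*\Phi\mathcal E(t_1)\mathcal E(t_2),\label{s4}\\
\E\,\Phi\,C(t_1)\overline{C(t_2)}&=o\big((\log Y)^2\,\E^*\Phi\mathcal E(t_1)\mathcal E(t_2)\big).\label{s5}
\end{align}
For arbitrary $t,t_1,t_2\in[T,2T]$, all the expectations appearing here are $\ll T^{o(1)}$.
\end{prop}

\subsection{Reduction to the main terms}
Once the signs of $\alpha$ are fixed, each of the five expressions multiplying $\Phi$ is a linear combination of integrals of the form (\ref{J}). By Stirling's formula, the kernels in (\ref{square}), $A_1$ and $A$ have lengths $e^\ell$, $e^{\ell/2}$ and $Y$ respectively, and each has $h(0)=1$. In every case $\YY\le D^{2-4\eta}$.

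In (\ref{s1})--(\ref{s4}) we have $\tau_0=0$. In (\ref{s5}) we have $\tau_0=t_1-t_2$ and $\tau_\mu\in\{t_1,-t_2\}$, so $\tau_\mu-\tau_0\in\{t_2,-t_1\}$. Thus (\ref{heights}) always holds. The last assertion of the proposition now follows from (\ref{mean}), (\ref{trivial}) and positivity, together with the fact that $\mathcal E_p(t)$ and $\mathcal E_p(t_1)\mathcal E_p(t_2)$ have expectation $\exp(O(1/p))$. The same fact shows that the main terms are at least $T^{-o(1)}$. Errors of size $T^{-c}$ may therefore be ignored.

Estimated trivially, each of the five expressions is $\ll D^{1-2\eta+\epsilon}$. By Lemma \ref{bad}, we may restore the characters which are not good at a cost of $O(1/T)$.

It suffices to treat the smoothed averages on the left of (\ref{mean}), with an extra factor $\widetilde W(1)$ in the main terms. For (\ref{s1})--(\ref{s4}) this follows by comparison with $W^\pm$. For (\ref{s5}) the smoothing error is bounded by (\ref{s4}) with $W^+-W^-$, since $|C|=|A|^2$.

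Expand $\Phi=\sum_M\phi_M$ over squarefree $y$-smooth $M$, where $\phi_M=\prod_{p\mid M}(\Phi_p-1)$. By (\ref{rankin}),
\[\sum_MM^{\sigma_0}\|\phi_M\|_\infty\le T^{o(1)}.\]
Hence the terms with $M>T$ contribute $O(T^{-\sigma_0/2})$, both to the average and to $J^*$. We apply (\ref{mean}) to the rest. It remains to evaluate $J^*(\Phi)$. In the case (\ref{s5}) this contains the factor $\widetilde W(1+i(t_1-t_2))$, which is negligible because $|t_1-t_2|\ge T^{1/100}$.

\subsection{Evaluating the main terms}
Move to $\Re u_j=\LL^{-2}$ and truncate at $|\Im u_j|=\LL$. The contribution of the primes $p>y$ to $\E^*\prod_\mu L(s_\mu,\cdot)$ is
\[\exp\bigg(\sum_{\mu\le\mu'}\sum_{p>y}\frac{f_F(p)}{p^{s_\mu+s_{\mu'}}}+O(1/y)\bigg).\]
Since the earlier characters are good, (\ref{primes}) lets us replace $f_F$ by $f_{K_0}$. By regularity, (\ref{primes}) also removes all pairs with $\tau_\mu+\tau_{\mu'}\ne0$. Up to a factor $1+O(\LL^{-100})$, we are left with the product of
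\[\zeta_{K_0}(s_\mu+s_{\mu'})\prod_{p\le y}\zeta_{K_0,p}(s_\mu+s_{\mu'})^{-1}\]
over the pairs with $\tau_\mu+\tau_{\mu'}=0$. Here $\zeta_{K_0,p}$ is the Euler factor at $p$. There are two such pairs in (\ref{s4}) and one in each of the other cases.

Let $G(\mathbf u)$ be the product of $\widetilde W(1+\nu)$, the functions $h_j(u_j)$, and all the factors belonging to primes $p\le y$. Put $\kappa=1/\log y$. For $|\Re u_j|\le3\kappa$, the factor at $p$ is $(1+O(1/p))\E^*\Phi_p$, because $\Phi_p=1+O(p^{-1/2})$ and $\E^*\psi=0$. At $\mathbf u=0$ it is positive and bounded below. Hence, in this region,
\[G(\mathbf u)\ll G_0\prod_je^{-(\Im u_j)^2/2},\qquad G_0=\kappa^{-O(1)}G(0).\]
In particular the error $O(\LL^{-100})$ is harmless, and we may complete the contours again.

Let $R_0$ be the residue of $\zeta_{K_0}$. For $Y_1\ge Y_2\ge1$ we claim that
\begin{multline}\label{double}
\frac1{(2\pi i)^2}\int_{(\kappa)}\int_{(\kappa)}G(u_1,u_2)\zeta_{K_0}(1+u_1+u_2)Y_1^{u_1}Y_2^{u_2}\frac{du_1du_2}{u_1u_2}\\
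=R_0G(0)\log Y_2+O(\kappa^{-3}G_0).
\end{multline}
Indeed, move $u_1$ to the line $\Re u_1=-2\kappa$. On the new line, and at the pole $u_1=-u_2$, we have $|Y_1^{u_1}Y_2^{u_2}|\le1$, so both contribute $O(\kappa^{-3}G_0)$. In the residue at $u_1=0$, move $u_2$ to $\Re u_2=-\kappa$. The double pole at $0$ gives the main term.

By Mertens' theorem, $R_0\prod_{p\le y}\zeta_{K_0,p}(1)^{-1}\sim\prod_{p\le y}(1-1/p)$. So in the cases with one pair,
\[R_0G(0)\sim\widetilde W(1)\,\E^*\Phi\mathcal E(t),\]
whatever the signs of $\alpha$. Since $\kappa^{-1}\ll\log\LL$, formula (\ref{double}) gives (\ref{s2}). It gives (\ref{s3}) on writing $|B|^2=|A_1|^2-2\Re A_1\overline A+|A|^2$.

For (\ref{s4}) we apply (\ref{double}) to each pair in turn. During the first application we keep the second pair on the lines $\Re u=1/\log Y$, where its absolute integral is $\ll\log Y(\log\LL)^2$. For (\ref{s1}) a single shift to $\Re u=-\kappa$ gives
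\[\frac2{2\pi i}\int_{(\kappa)}G(u)\zeta_{K_0}(1+2u)e^{\ell u}\frac{du}u=R_0G(0)\ell+O(\kappa^{-3}G_0).\]
This proves Proposition \ref{step}.

\section{The second moments of $\zeta_K$ and $Z_K$}\label{proof sec}

\subsection{The integral over $t$}
Let $\mathcal M_p$ denote the mean value of a function of $t$ with period $2\pi/\log p$, and put
\[\langle\Psi\rangle_p=\Big(1-\frac1p\Big)^{n_0}\mathcal M_p\big(|\zeta_{K_0,p}(\tfrac12+it)|^2\Psi(t)\big).\]
We need the twisted second moment of $\zeta_{K_0}$. There is a $c>0$ such that, for coprime $h,k$ with $hk\le T^c$,
\begin{multline}\label{twist}
\frac1T\int_T^{2T}|\zeta_{K_0}(\tfrac12+it)|^2\Big(\frac hk\Big)^{-it}dt=\LL^{n_0}\prod_p\big\langle p^{-it\,v_p(h/k)}\big\rangle_p\\
+O\bigg(\LL^{n_0-1}\frac{d(hk)^{O(1)}\log^2(2hk)}{\sqrt{hk}}+T^{-c}\bigg).
\end{multline}
For $K_0=\Q$ this follows from \cite{bch}. For quadratic $K_0$ it follows from the theorem of \cite{twisted}, in the form given in \cite[Proposition 1]{heap}.

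\begin{lem}\label{tint}
For $p\le y$ let $\Psi_p$ have period $2\pi/\log p$, be holomorphic for $|\Im t|\le2\sigma_0$, and satisfy $\Psi_p(t)=1+O(\varepsilon_pp^{2|\Im t|})$ there. If $\langle\Psi_p\rangle_p=1$ for every $p\le y$, then
\[\frac1T\int_T^{2T}|\zeta_{K_0}(\tfrac12+it)|^2\prod_{p\le y}\Psi_p(t)\,dt\sim\LL^{n_0}.\]
The same holds for functions of $(t_1,t_2)$, with $\max|\Im t_i|$ in the hypothesis, with the average and the integral taken in each variable, and with $\LL^{2n_0}$ on the right.
\end{lem}

\begin{proof}
Write $\Psi_p=\sum_ac_p(a)p^{-ita}$ and $\prod\Psi_p=\sum c(h/k)(h/k)^{-it}$. Cauchy's estimate and (\ref{rankin}) give
\begin{equation}\label{fourier}
\sum|c(h/k)|(hk)^{\sigma_0}\le T^{o(1)}.
\end{equation}
We may therefore ignore both the terms with $hk>T^c$ and the error $T^{-c}$ in (\ref{twist}). The main terms sum to $\LL^{n_0}\prod_{p>y}\langle1\rangle_p\sim\LL^{n_0}$.

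For the remaining error, note that $c_p(a)\ll p^{-1/2}$ for $a\ne0$. The condition $\langle\Psi_p\rangle_p=1$ then forces $c_p(0)=1+O(1/p)$. Since $\log^2(2hk)\ll\kappa^{-2}(hk)^\kappa$, the error is
\[\ll\LL^{n_0-1}\kappa^{-2}\prod_{p\le y}\big(1+O(1/p)\big)\ll\LL^{n_0-1}(\log\LL)^{O(1)}.\]
In two variables we use double Fourier series and apply (\ref{twist}) in each variable. The estimates are unchanged.
\end{proof}

\subsection{The mean and the variance}
Let $\Omega=\prod_{p\le y}\Omega_p$ be either $1$ or $|P_K(\frac12+it,X)|^{-2}$, with its natural Euler factors. Put
\[b_p=\Big(1-\frac1p\Big)^m\mathcal M_p\big(|\zeta_{K,p}(\tfrac12+it)|^2\Omega_p\big),\qquad\Phi_p=\frac{\Omega_p}{b_p},\qquad\Phi=\prod_{p\le y}\Phi_p .\]
Then $\Phi_p$ depends only on $t$ and the local tower at $p$, and $\log\Phi_p\ll\varepsilon_p$. We attach a subscript $j$ to the objects of section \ref{step sec} belonging to the $j$th step, and now write $\E$ for the iterated average over good towers. The numbers $\ell_j=\log(q_jT^{d_j})+O(1)$ vary by $O(1)$ over the family, so they may be treated as constants.

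For a function $G$ of the tower and of $t$, let
\[\mathcal I[G]=\frac1{T\LL^{n_0}}\int_T^{2T}|\zeta_{K_0}(\tfrac12+it)|^2\,\Phi(t)G(t)\,dt .\]
We wish to show that
\[\mathcal Q=\frac{\mathcal I\big[\prod_j|L_j|^2\big]}{\prod_j\ell_j}=\frac{T^{-1}\int_T^{2T}|\zeta_K(\frac12+it)|^2\,\Omega\,dt}{\LL^{n_0}\prod_j\ell_j\prod_{p\le y}b_p}\]
is usually close to $1$.

Let each $G_j$ be one of $|L_j|^2$, $|A_j|^2$, $|B_j|^2$, and let $g_j$ be the corresponding logarithmic factor in (\ref{s1})--(\ref{s3}). Apply Proposition \ref{step} for $j=r,r-1,\dots,1$. At each step $\Phi_p$ is replaced by the conditional expectation of $\Phi_p\mathcal E_{j,p}$. This is again a weight, as $\mathcal E_{j,p}$ has conditional expectation $\exp(O(1/p))$. Thus for regular $t$,
\[\E\Big[\Phi\prod_jG_j\Big]\sim\prod_jg_j\prod_{p\le y}\Psi_p(t),\qquad\Psi_p=\E^*\Big[\Phi_p\prod_j\mathcal E_{j,p}\Big].\]
For other $t$ both sides are $\ll T^{o(1)}$. These $t$ have measure $O(T^{1/20})$, and $|\zeta_{K_0}(\frac12+it)|^2\ll T^{3/4}$ by Weyl's bound, so they may be ign/ored.

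We check the hypotheses of Lemma \ref{tint}. By the definition of $b_p$,
\begin{equation}\label{one}
\Big\langle\Phi_p\prod_j\mathcal E_{j,p}\Big\rangle_p=1\quad\text{for every local tower.}
\end{equation}
Hence $\langle\Psi_p\rangle_p=1$. The function $\Psi_p$ is a power series in $p^{-1/2\pm it}$, and for $p>X$ its linear terms vanish because $\E^*\psi=0$. This gives the required continuation and bound. We conclude that
\begin{equation}\label{first}
\E\,\mathcal I\Big[\prod_jG_j\Big]\sim\prod_jg_j .
\end{equation}

Now square $\mathcal I[\prod|A_j|^2]$ and repeat the argument with (\ref{s4}). For each regular $t_1$, the $t_2$ forming an irregular pair have measure $O(T^{1/20})$. The local function is now
\[\Psi_p(t_1,t_2)=\E^*\Big[\Phi_p(t_1)\Phi_p(t_2)\prod_j\mathcal E_{j,p}(t_1)\mathcal E_{j,p}(t_2)\Big].\]
Its double average is again $1$, since (\ref{one}) holds for each local tower separately. Therefore
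\begin{equation}\label{second}
\E\,\mathcal I\Big[\prod_j|A_j|^2\Big]^2\sim\prod_j(\log Y_j)^2 .
\end{equation}
By Lemma \ref{bad} we have $\E1\to1$. So (\ref{first}) and (\ref{second}) show that $\mathcal I[\prod|A_j|^2]/\prod\log Y_j$ tends to $1$ in mean square.

Finally, let each $G_j$ be one of $|A_j|^2$, $C_j$, $\overline{C_j}$, not all of the first kind. We claim that
\begin{equation}\label{cross}
\E\Big|\mathcal I\Big[\prod_jG_j\Big]\Big|^2=o\Big(\prod_j(\log Y_j)^2\Big).
\end{equation}
Apply (\ref{s4}) from the top of the tower until a factor $C_j$ or $\overline{C_j}$ is reached, and there apply (\ref{s5}). Only error terms remain. In each of them we bound the factors not yet averaged by $|G_i|=|A_i|^2$. The proof of (\ref{second}) then gives (\ref{cross}).

\subsection{Completion of the proofs}
Substitute (\ref{decomp}) into $\prod_j|L_j|^2$ one factor at a time, noting that $0\le2|A|^2+C+\overline C\le4|A|^2$. By (\ref{first}), the errors contribute $O_r(\eta^{1/2})$ to $\mathcal Q$ in the mean. The terms containing some $C_j$ or $\overline{C_j}$ are negligible by (\ref{cross}). Since $2\log Y_j=(1+O(\eta))\ell_j$, we obtain
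\begin{equation}\label{final}
\limsup_{T\to\infty}\E|\mathcal Q-1|\ll_r\eta^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Omega=1$, so that $b_p=a_{K,p}$. By Lemma \ref{arith}, $\mathcal Q\sim I_K(T)/H_K(T)$ for generic towers, and by Lemma \ref{bad} these have probability $1-O(1/T)$. Choose $\eta$ small in terms of $\epsilon$ and $r$, and apply Markov's inequality to (\ref{final}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
Take $\Omega=1$ and $\eta=1/20$. Use the Cauchy--Schwarz inequality, Lemma \ref{bad} and Proposition \ref{fourth} with $\theta=11/10$. The non-generic characters then contribute
\[\ll\Delta^{O(1)}D^{-1/8+1/20}\ll1/T\]
to (\ref{s1}). Hence (\ref{first}), with every $G_j=|L_j|^2$, remains true for the average over generic towers. Lemma \ref{arith} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hybrid}]
Take $\Omega=|P_K|^{-2}$. For $p\le X$ let $P_{K,p}$ be the factor of $P_K$ at $p$, and let $p^{e_p}$ be the least power of $p$ exceeding $X$. As power series in $p^{-s}$, the functions $P_{K,p}$ and $\zeta_{K,p}$ agree below degree $e_p$. Their coefficients, and those of $\zeta_{K,p}/P_{K,p}$, are bounded by a fixed divisor function. By Parseval's identity, on the critical line
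\[\mathcal M_p|\zeta_{K,p}/P_{K,p}|^2=1+O(p^{-0.9e_p}),\qquad\mathcal M_p|P_{K,p}|^2=\mathcal M_p|\zeta_{K,p}|^2+O(p^{-0.9e_p}).\]
Also $\sum_{p\le X}p^{-0.9e_p}=o(1)$. Mertens' theorem therefore gives
\[\prod_{p\le y}b_p\sim(e^\gamma\log X)^{-m}\prod_{X<p\le y}a_{K,p}.\]
The first assertion follows from (\ref{final}) and Lemma \ref{arith}, since $\eta$ may be taken arbitrarily small.

The Fourier coefficients of $|P_K|^2$ satisfy (\ref{fourier}), and the mean of $(h/k)^{-it}$ over $[T,2T]$ is $\ll\min(1,hk/T)$ for $h\ne k$. So, uniformly in $K$,
\[\frac1T\int_T^{2T}|P_K(\tfrac12+it,X)|^2dt\sim\prod_{p\le X}\mathcal M_p|P_{K,p}|^2\sim(e^\gamma\log X)^m\prod_{p\le X}a_{K,p}.\]
By Lemma \ref{arith} the last product is $\sim a_K$ for almost all $K$. Comparison with Theorem \ref{main} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quartic}]
A dihedral quartic field has a unique quadratic subfield $K_0$, and $|d_K|=d_{K_0}^2N_1$. Cohen, Diaz y Diaz and Olivier \cite{cdo} showed that the number of such fields with $|d_K|\le Q$ is $\sim cQ$, where $c$ is the convergent sum of the densities belonging to the individual $K_0$. After discarding an arbitrarily small proportion, we may thus assume that $K_0$ lies in a fixed finite set and that $N_1$ lies in one of boundedly many dyadic ranges with $N_1\asymp Q$. In each range Theorem \ref{main} applies with $r=1$ and $\lambda\to\infty$, and $\log(q_1T^2)\sim\log Q$.
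\end{proof}

\begin{thebibliography}{99}
\bibitem{ac}J. Arthur, L. Clozel, \textit{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies {\bf120}, Princeton, 1989.
\bibitem{bch}R. Balasubramanian, J. B. Conrey, D. R. Heath-Brown, \textit{Asymptotic mean square of the product of the Riemann zeta-function and a Dirichlet polynomial}, J. reine angew. Math. {\bf357} (1985) 161--181.
\bibitem{bhargava}M. Bhargava, \textit{The density of discriminants of quartic rings and fields}, Ann. of Math. {\bf162} (2005) 1031--1063.
\bibitem{cdo}H. Cohen, F. Diaz y Diaz, M. Olivier, \textit{Enumerating quartic dihedral extensions of $\Q$}, Compositio Math. {\bf133} (2002) 65--93.
\bibitem{cklt}B. Conrey, C.-H. Kwan, Y. Lin, C. L. Turnage-Butterbaugh, \textit{Critical zeros and unconditional mean value theorems for twisted $\mathrm{PGL}(2)$ and $\mathrm{PGL}(3)$ $L$-functions}, arXiv:2607.00282.
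\bibitem{dgh}A. Diaconu, D. Goldfeld, J. Hoffstein, \textit{Multiple Dirichlet series and moments of zeta and $L$-functions}, Compositio Math. {\bf139} (2003) 297--360.
\bibitem{dkm1}B. Durkan, N. Karak, K. Mahatab, \textit{Sharp upper bounds for moments of Dedekind zeta functions}, arXiv:2606.27516.
\bibitem{dkm2}B. Durkan, N. Karak, K. Mahatab, \textit{Sharp lower bounds for shifted moments of Dedekind zeta functions}, arXiv:2609.01101.
\bibitem{fln}C. Frei, D. Loughran, R. Newton, \textit{The Hasse norm principle for abelian extensions}, Amer. J. Math. {\bf140} (2018) 1639--1685.
\bibitem{gl}L. Goldmakher, B. Louvel, \textit{A quadratic large sieve inequality over number fields}, Math. Proc. Cambridge Philos. Soc. {\bf154} (2013) 193--212.
\bibitem{ghk}S. M. Gonek, C. P. Hughes, J. P. Keating, \textit{A hybrid Euler--Hadamard product for the Riemann zeta function}, Duke Math. J. {\bf136} (2007) 507--549.
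\bibitem{hagen}M. V. Hagen, \textit{Sharp unconditional moment bounds for products of $L$-functions}, arXiv:2609.11619.
\bibitem{heap}W. Heap, \textit{Moments of the Dedekind zeta function and other non-primitive $L$-functions}, arXiv:1303.6119.
\bibitem{twisted}W. Heap, \textit{The twisted second moment of the Dedekind zeta function of a quadratic field}, Int. J. Number Theory {\bf10} (2014) 235--281.
\bibitem{hb}D. R. Heath-Brown, \textit{A mean value estimate for real character sums}, Acta Arith. {\bf72} (1995) 235--275.
\bibitem{li}X. Li, \textit{Moments of quadratic twists of modular $L$-functions}, Invent. Math. {\bf237} (2024) 697--733.
\bibitem{liu}B. Liu, \textit{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.
\bibitem{mtb}M. B. Milinovich, C. L. Turnage-Butterbaugh, \textit{Moments of products of automorphic $L$-functions}, J. Number Theory {\bf139} (2014) 175--204.
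\bibitem{mot}Y. Motohashi, \textit{A note on the mean value of the Dedekind zeta-function of the quadratic field}, Math. Ann. {\bf188} (1970) 123--127.
\bibitem{sy}K. Soundararajan, M. P. Young, \textit{The second moment of quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. {\bf12} (2010) 1097--1116.
\bibitem{tz}J. Thorner, A. Zaman, \textit{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. {\bf378} (2021) 107529.
\bibitem{top}B. Topacogullari, \textit{The fourth moment of individual Dirichlet $L$-functions on the critical line}, arXiv:1909.11517.
\bibitem{young}M. P. Young, \textit{The first moment of quadratic Dirichlet $L$-functions}, Acta Arith. {\bf138} (2009) 73--99.
\end{thebibliography}
\end{document}
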